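\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\suf}{\operatorname{suf}}
\newcommand{\pre}{\operatorname{pre}}

\begin{document}

\title{Injectivity and circularity of DF0L systems are decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A DF0L system consists of a morphism $\varphi$ and a finite set of axioms. Its
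language is the set of factors of the iterated images of the axioms. The system
is injective if distinct words of the language have distinct images under
$\varphi$, and eventually injective if there are only finitely many exceptions.
We prove that both properties are decidable, with no hypothesis on $\varphi$.
This answers a question of Goulet-Ouellet, Klouda and Starosta (2025). It follows
that circularity of an arbitrary D0L system is decidable, whereas the algorithm
of Klouda and Starosta (2019) requires injectivity to be known in advance. The
proof combines recognizability of aperiodic points with a description of long
periodic factors and of infinite left special words.
\end{abstract}

\section{Introduction}

In 1993, Mignosi and S\'e\'ebold \cite{MS} studied the ways in which a word
generated by a morphism can be cut into images of letters. They proved that, in
the absence of arbitrarily high powers, the cutting is unique except near the two
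ends of the word. Moss\'e \cite{Mosse} had obtained a theorem of this kind for
primitive aperiodic morphisms. The phenomenon is easy to see on the Fibonacci
morphism $0\mapsto 01$, $1\mapsto 0$, for which one has to cut before every $0$
and nowhere else:
\[
 01\,|\,0\,|\,01\,|\,01\,|\,0\,|\,01\,|\,0\,|\,01\,|\cdots
\]

The general setting is that of a \emph{DF0L system} $S=(\A,\varphi,W)$. Here $\A$
is a finite alphabet, $\varphi:\A^*\to\A^*$ is a morphism and $W$ is a finite set
of words, the \emph{axioms}. With a single axiom, $S$ is a \emph{D0L system}. The
\emph{language} $\L=\L(S)$ consists of all factors of the words $\varphi^n(w)$
with $w\in W$ and $n\geq0$. We call \emph{collision} a pair $(u,v)$ such that
\[
 u,v\in\L,\qquad u\neq v,\qquad \varphi(u)=\varphi(v).
\]
The system is \emph{injective} if it has no collision. Following Cassaigne
\cite{Cas}, it is \emph{circular} if it is injective and every long enough word
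of $\L$ has a cutting point shared by all its cuttings.

Circularity is the hypothesis of Cassaigne's algorithm for pattern avoidance
\cite{Cas}, and one of the two hypotheses of Klouda's description of bispecial
factors \cite{Klouda}. In 2012, Klouda observed that no algorithm was known to
test it for a general D0L system \cite[Section 4.1]{Klouda}. Klouda and Starosta
\cite{KS19} then showed that an injective D0L system fails to be circular exactly
when its language contains all powers of a word having a growing letter. This
condition is decidable, so the missing piece was a test for injectivity.

In 2025, Goulet-Ouellet, Klouda and Starosta \cite{GKS} removed injectivity from
the definition. They distinguished a weak and a strong form of circularity, and
showed that the two coincide for \emph{eventually injective} systems, that is,
for systems with finitely many collisions. They left open whether eventual
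injectivity is decidable, and whether injectivity is \cite[Section 2]{GKS}.

Injectivity of $\varphi$ on the whole of $\A^*$ is tested by the classical
algorithm for codes, but it is a stronger property than injectivity on $\L$. The
latter may depend on an arithmetic coincidence between the lengths of periodic
factors, as Example~\ref{ex:six} shows. Eventual injectivity raises a second
difficulty, because one short collision may be extendable in infinitely many ways
(Example~\ref{ex:fork}). We answer both questions for all systems, erasing ones
included.

\begin{theorem}\label{thm:main}
There is an algorithm which, given a DF0L system, decides whether its set of
collisions is finite, and lists this set when it is. In particular, injectivity
and eventual injectivity of DF0L systems are decidable.
\end{theorem}

\begin{corollary}\label{cor:circular}
It is decidable whether a DF0L system is circular. For nonerasing systems, weak
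circularity and strong circularity are decidable as well.
\end{corollary}

Section~\ref{sec:prelim} fixes the notation and states the published results that
we use. The principal ones are the recognizability theorem of Berth\'e, Steiner,
Thuswaldner and Yassawi \cite{BSTY} and the enumeration of infinite repetitions
by Klouda and Starosta \cite{KS15}. In Section~\ref{sec:periodic} we locate the
places where two cuttings of a word can differ. Section~\ref{sec:lengths}
determines the possible lengths of periodic factors, which suffices for
injectivity. Section~\ref{sec:forks} treats common extensions of two words, which
are needed for eventual injectivity. The proofs are completed in
Section~\ref{sec:proof}, and Section~\ref{sec:comments} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and DF0L systems}

We write $\N=\{0,1,2,\ldots\}$ and denote the empty word by $\varepsilon$.
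Positions in a word are numbered from $0$, and $y[i..j]$ is the factor of $y$
occupying the positions $i,\ldots,j$. Infinite words are set in bold. A set of
nonnegative integers is \emph{ultimately periodic} if its characteristic sequence
is. To compute such a set means to find a preperiod, a period and the elements
below their sum.

Throughout, $S=(\A,\varphi,W)$ is a DF0L system with language $\L$. This language
is closed under taking factors, and $\varphi(\L)\subseteq\L$. We let
$X\subseteq\A^\Z$ and $X^+\subseteq\A^\N$ be the sets of bi-infinite and of right
infinite words all of whose factors are in $\L$. The \emph{mirror} of $S$ is
obtained by reversing the axioms and the images of the letters. Its collisions
are the reversals of those of $S$.

The following facts are standard.

\begin{lemma}\label{lem:regular}
Let $\R\subseteq\A^*$ be a given regular language.
\begin{enumerate}[\rm (i)]
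\item For each word $w$, the set $\{n:\varphi^n(w)\in\R\}$ is ultimately periodic
and can be computed.
\item One can decide whether $\L\cap\R$ is empty and whether it is finite. If it
is finite, one can list it. In particular, membership in $\L$ is decidable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$ be a morphism to a finite monoid which recognizes $\R$. There are
finitely many morphisms $\eta\circ\varphi^n$, and each determines the next. This
gives (i). Applied to $\A^*\R\A^*$ and to the axioms, it also decides emptiness
of $\L\cap\R$.

The set $\L\cap\R$ is the image of the ET0L language
$\{\varphi^n(w):w\in W,\ n\geq0\}$ under a rational transduction. ET0L languages
are effectively closed under rational transductions, and their finiteness problem
is decidable \cite{RS,JS}. When $\L\cap\R$ is finite, emptiness tests produce an
$N$ such that it contains no word of length at least $N$.
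\end{proof}

From here to the end of Section~\ref{sec:forks} we assume that $\varphi$ is
\emph{nonerasing}, that is, $\varphi(a)\neq\varepsilon$ for every letter $a$. We
put $F=\max_{a\in\A}|\varphi(a)|$.

\subsection{Growth of letters}

For each letter $a$ there are $k\in\N$ and $\theta\geq1$ such that
$|\varphi^n(a)|=\Theta(n^k\theta^n)$; see \cite{SS,Pansiot}. We call
$n^k\theta^n$ the \emph{order} of $a$. It is at least the order of any letter of
$\varphi(a)$. A letter is \emph{bounded} if its order is $1$, and \emph{growing}
otherwise. The structure of factors made of bounded letters is well known
\cite{Pansiot,KS15}. We need only the following consequence.

\begin{lemma}\label{lem:bounded}
A word of $X^+$ with finitely many occurrences of growing letters is ultimately
periodic.
\end{lemma}

\begin{proof}
Choose a power $\psi$ of $\varphi$ such that $\psi^2(a)=\psi(a)$ for every bounded
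letter $a$, and such that the two maps sending a growing letter to the first and
to the last growing letter of its $\psi$-image are idempotent. The language $\L$
is generated by $\psi$ from a finite set of axioms.

Let $g$ be growing. Then $\psi(g)$ begins with $sg_1$ and $\psi(g_1)$ begins with
$tg_1$, where $g_1$ is growing and $s,t$ consist of bounded letters. For $n\geq2$,
the longest prefix of $\psi^n(g)$ made of bounded letters is therefore
$\psi(s)\psi(t)^{n-2}t$. Suffixes behave symmetrically.

A maximal block of bounded letters in an iterate of an axiom can be traced back to
a possibly empty block $b$ of an axiom or of the image of a letter. It thus
consists of a word $\psi^n(b)$, possibly preceded by one suffix and followed by
one prefix of the above kind. Hence there is $q\geq1$ such that the number of
positions $i$ with $w_i\neq w_{i+q}$ is bounded, uniformly over all $w\in\L$ made
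of bounded letters. The lemma follows.
\end{proof}

\subsection{Parsings and circularity}

A \emph{parsing} of a finite word $z$, also called an interpretation, is given by
an equality $\varphi(w)=szt$ with $w\in\L$. It attaches a \emph{label} $(a,k)$ to
each position of $z$: here $a$ is the letter of $w$ whose image covers the
position, and $k$ is the place of that position inside $\varphi(a)$. The
\emph{cuts} of the parsing are the boundaries of images of letters which lie in
$z$ or at its ends.

Likewise, a parsing of $\by\in X^+$ is given by an equality $\varphi(\bx)=s\by$
with $\bx\in X^+$. A parsing of $\by\in X$ is given by writing $\by$ as a shift of
$\varphi(\bx)$ with $\bx\in X$. We identify a parsing with its sequence of labels.
Two parsings \emph{agree} at a position if they give it the same label.

A parsing restricts to every factor. Conversely, parsings of factors which exhaust
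an infinite word have a subsequence converging to a parsing of that word. Every
word of $\L$ longer than the axioms has a parsing, hence so has every word of $X$
and of $X^+$.

\begin{definition}
The system $S$ is \emph{weakly circular} if every long enough word of $\L$ has a
cut common to all its parsings. It is \emph{strongly circular} if there is a
constant such that any two parsings of a word of $\L$ agree at all positions whose
distance to both ends exceeds this constant. It is \emph{circular} if it is
injective and weakly circular.
\end{definition}

Let $\Pi$ be the set of periodic words of $X$.

\begin{theorem}[Berth\'e, Steiner, Thuswaldner and Yassawi \cite{BSTY}; see also
\cite{BPR23}]\label{thm:rec}
Every word of $X\setminus\Pi$ has exactly one parsing.
\end{theorem}

The cited theorem says that every nonerasing morphism $\sigma$, primitive or not,
is recognizable for aperiodic points in the shift defined by the factors of the
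words $\sigma^n(a)$, where $a$ ranges over the letters. To obtain the form above,
add for each nonempty axiom a new letter whose image is that axiom.

\begin{theorem}[Klouda and Starosta \cite{KS15}]\label{thm:KS}
For a D0L system there are finitely many primitive words all of whose powers are
in the language, and they can be computed.
\end{theorem}

Applying this to each axiom, we see that $\Pi$ is finite and can be computed.

\subsection{Sets of exponents}

\begin{definition}
Let $d\geq1$ be an integer. A \emph{$d$-set} is a set of integers given as a
finite union of progressions of the forms
\[
 \{ak+b:k\in\N\}\qquad\text{and}\qquad\{a\,d^{tk}+b:k\in\N\},
\]
where $a\geq0$ and $b$ are rational and $t\geq1$ is an integer.
\end{definition}

Ultimately periodic sets are $d$-sets for every $d$. Emptiness and finiteness of a
$d$-set can be read from its description.

\begin{lemma}\label{lem:dsets}
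The intersection of two $d$-sets is a $d$-set, and it can be computed.
\end{lemma}

\begin{proof}
It is enough to intersect two infinite progressions. This is clear if both are
arithmetic. The sequence $a\,d^{tk}+b$ is ultimately periodic modulo every
positive integer. So the indices $k$ for which it lies in a given arithmetic
progression form a computable ultimately periodic set, and this settles the mixed
case.

For two progressions of the second form, splitting the indices into residue
classes lets us assume that they have the same $t$. After clearing denominators we
must solve
\[
 a\,d^{tk}-a'd^{tk'}=c
\]
with integers $a,a'>0$, $d\geq2$ and $c$. If $c=0$, the equation either has no
solution or prescribes $k-k'$, and the intersection is empty or a progression. If
$c\neq0$, then $d^{t\min(k,k')}$ divides $c$. Since each of $k,k'$ determines the
other, there are finitely many solutions and they can be found.
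\end{proof}

\section{Properties of periodic points}\label{sec:periodic}

Let $\P$ consist of $\varepsilon$ and the factors of the words of $\Pi$. It is a
regular language, and $\varphi(\P)\subseteq\P$. Fix a common period $p$ of all
words of $\Pi$, with $p=1$ if $\Pi$ is empty. Two words of $\Pi$ which coincide on
$p$ consecutive positions are equal. Hence
\begin{equation}\label{eq:glue}
 xy\in\P,\quad yz\in\P,\quad |y|\geq p\qquad\Longrightarrow\qquad xyz\in\P .
\end{equation}
A \emph{break} is a word of length $p+1$ which is not in $\P$. By \eqref{eq:glue},
a word of length greater than $p$ is in $\P$ if and only if it contains no break.

We begin with the action of $\varphi$ on periodic points. These points are also
studied in \cite{BPR24}; we include the short proofs of what we need.

\begin{lemma}\label{lem:preimage}
If $\bx\in X$ and $\varphi(\bx)$ is periodic, then $\bx$ is periodic. Moreover,
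$\varphi$ permutes the shift orbits contained in $\Pi$.
\end{lemma}

\begin{proof}
The languages $\varphi^{-j}(\P)$ increase with $j$. As in the proof of
Lemma~\ref{lem:regular}, only finitely many of them are distinct. So
$\varphi^{-j}(\P)=\varphi^{-j-1}(\P)$ for some $j$. Since every word of $X$ has a
parsing, $\bx$ is a shift of $\varphi^j(\bx')$ for some $\bx'\in X$. The factors
of $\bx'$ lie in $\varphi^{-j-1}(\P)$, hence in $\varphi^{-j}(\P)$. Therefore all
factors of $\bx$ lie in $\P$, and $\bx$ has period $p$.

Each word of $\Pi$ has a parsing, which by the first part comes from a word of
$\Pi$. The map induced by $\varphi$ on the finite set of orbits in $\Pi$ is thus
onto, and so it is a permutation.
\end{proof}

For an orbit $O\subseteq\Pi$, let $\delta(O)$ be the average of $|\varphi(a)|$
over the letters $a$ in one period. Then $|\varphi(v)|=\delta(O)|v|$ for every
factor $v$ of $O$ whose length is a period of $O$. Let $T_0$ be the order of the
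permutation in Lemma~\ref{lem:preimage}, and put
\[
 d(O)=\delta(O)\,\delta(\varphi O)\cdots\delta(\varphi^{T_0-1}O).
\]
Clearly $d(\varphi O)=d(O)$. This number is a positive integer. Indeed, if $v$ is
a factor of $O$ whose length is the least period, then
$|\varphi^{T_0}(v)|=d(O)|v|$ is again a period of $O$.

\begin{lemma}\label{lem:C}
One can compute $C\in\N$ with the following property. If $w\in\L$ and
$\varphi(w)\in\P$, then no break in $w$ has at least $C$ letters of $w$ on each
side.
\end{lemma}

\begin{proof}
If there were no such $C$, compactness would give $\bx\in X$ containing a break
and having a periodic image, against Lemma~\ref{lem:preimage}. A given value of
$C$ is tested on the words of length $2C+p+1$.
\end{proof}

\begin{lemma}\label{lem:local}
For each $r$ one can compute $R(r)\geq r$ with the following property. If two
parsings of a word of length $2R(r)+1$ disagree at the central position, then the
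central factor of length $2r+1$ is in $\P$.
\end{lemma}

\begin{proof}
Otherwise compactness gives $\by\in X$ with two different parsings and with
$\by[-r..r]\notin\P$, against Theorem~\ref{thm:rec}. A given value $R$ can be
tested, because every parsing of a word of length $2R+1$ comes from a word of $\L$
of length at most $2R+1$.
\end{proof}

The next bound is uniform, however long the periodic factors of $\by$ may be.

\begin{lemma}\label{lem:onesided}
There is a constant $D$ such that, if $\by\in X^+$ is not ultimately periodic, any
two parsings of $\by$ agree at all positions $i\geq D$.
\end{lemma}

\begin{proof}
Put $c=(C+1)F$, $Q=(pF)^2$, $r=c+Q+p$ and $D=R(r)$. Suppose that two parsings
disagree at some $i\geq D$. By Lemma~\ref{lem:local}, $\by[i-r..i+r]\in\P$. As
$\by$ is not ultimately periodic, there is a largest $j\geq i+r$ with
$\by[i-r..j]\in\P$.

Consider one of the two parsings. The letters whose images lie entirely in
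$[i-r,j]$ form a word of $\L$ whose image is in $\P$. Delete $C$ letters at each
of its ends. The image of the remaining word covers the interval $I=[i-r+c,\,j-c]$,
which contains $i$ and has more than $pF$ positions. The remaining word thus has
more than $p$ letters. It has no break by Lemma~\ref{lem:C}, so it has period $p$.
Hence the labels of the parsing have a period at most $pF$ on $I$.

The two sequences of labels therefore have a common period at most $Q$ on $I$. So
they disagree at some $i'\geq i$ with $j-c-Q<i'\leq j-c$. By Lemma~\ref{lem:local}
and \eqref{eq:glue}, $\by[i-r..i'+r]\in\P$. Since $i'+r>j$, this contradicts the
choice of $j$.
\end{proof}

\section{Lengths of periodic factors}\label{sec:lengths}

We start with a system whose injectivity is an arithmetic question.

\begin{example}\label{ex:six}
Let $\varphi(b)=b^6$, let $\varphi(e_i)=b^i$ for $1\leq i\leq4$, and let
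\[
 \varphi(g_1)=g_1e_1,\quad \varphi(g_2)=g_2e_2,\quad
 \varphi(g_3)=e_3g_3,\quad \varphi(g_4)=e_4g_4 .
\]
Take the axioms $g_1e_1b^re_4g_4$ and $g_2e_2b^se_3g_3$. Each application of
$\varphi$ keeps their shape and changes the exponent $m$ of $b$ into $6m+5$.
Counting the letters $b$ in the images modulo $6$ shows that only $e_1b^me_4$ and
$e_2b^me_3$ can collide. Both words are in $\L$ exactly when
$m+1=6^k(r+1)=6^{k'}(s+1)$ for some $k,k'\in\N$. So the system is injective if and
only if $(r+1)/(s+1)$ is not of the form $6^n$ with $n\in\Z$.
\end{example}

For a word $g$, let $\suf(g)$ be its longest suffix in $\P$ and $\pre(g)$ its
longest prefix in $\P$. Put $K=C+p$.

\begin{definition}
A pair $(g,g')$ with $gg'\in\L$ is \emph{deep} if
\[
 |\suf(g)|\geq K,\qquad|\pre(g')|\geq K,\qquad\suf(g)\pre(g')\in\P .
\]
Its \emph{span} is the length of $\suf(g)\pre(g')$. Its \emph{orbit} is the unique
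orbit in $\Pi$ having this word as a factor.
\end{definition}

\begin{lemma}\label{lem:span}
Let $(g,g')$ be a deep pair with orbit $O$. Then $(\varphi^n(g),\varphi^n(g'))$ is
deep for every $n$. If $\ell_n$ denotes its span and $J$ is a given ultimately
periodic set, then $\{\ell_n:n\in J\}$ is a $d(O)$-set which can be computed.
\end{lemma}

\begin{proof}
From $\varphi(\P)\subseteq\P$ and \eqref{eq:glue} it follows that the image of a
deep pair with orbit $O$ is deep with orbit $\varphi O$.

Write $g=fh$ with $h=\suf(g)$, and $h=\pi^k\pi_0$ with $|\pi|=p>|\pi_0|$ and
$k\geq1$. Let $f_0$ be the suffix of $f$ of length $\min(|f|,C+1)$. We call
$(f_0,\pi,\pi_0)$ the \emph{type} of $g$. We claim that
\[
 \suf(\varphi(g))=\suf(\varphi(f_0h)).
\]
This is clear if $f_0=f$. Otherwise $|f_0|=C+1$. The last letter of $f_0$ followed
by $\pi$ is a break, by \eqref{eq:glue} and the maximality of $h$. In $f_0h$ this
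break has at least $C$ letters on each side. By Lemma~\ref{lem:C},
$\varphi(f_0h)\notin\P$, and the claim follows.

If $s$ is a suffix of $\varphi(f_0)$, then by \eqref{eq:glue} we have
$s\varphi(h)\in\P$ if and only if $s\varphi(\pi)\in\P$. So
$|\suf(\varphi(g))|-|\varphi(h)|$ depends only on the type of $g$. The same is true
of $|\varphi(h)|-\delta(O)|h|=|\varphi(\pi_0)|-\delta(O)|\pi_0|$. Therefore
\[
 |\suf(\varphi(g))|-\delta(O)\,|\suf(g)|
\]
is a computable function of the type.

There are finitely many types, and the words of a given type form a regular
language. By Lemma~\ref{lem:regular}(i), the sequence of types of the words
$\varphi^n(g)$ is ultimately periodic and can be computed. The symmetric argument
applies to $g'$, with the same orbit. Adding the two relations gives
\[
 \ell_{n+1}=\delta(\varphi^nO)\,\ell_n+e_n ,
\]
where $(e_n)$ is a computable ultimately periodic sequence of rationals.

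Choose $N$ and $T=tT_0$ such that $(e_n)$ and $J$ have period $T$ from $N$ on. For
$n\geq N$ we obtain
\[
 \ell_{n+T}=d(O)^t\,\ell_n+E_n ,
\]
with $E_n$ depending only on $n$ modulo $T$. For fixed $n\geq N$, the number
$\ell_{n+kT}$ thus has the form $ak+b$ if $d(O)=1$, and the form
$a\,d(O)^{tk}+b$ otherwise. In both cases $a\geq0$, because spans are positive.
\end{proof}

A \emph{loop} is a language $\alpha\pi^*\beta$ with $\alpha,\beta\in\A^*$,
$\pi\in\P$ and $|\pi|=p$. Its \emph{orbit} is that of $\cdots\pi\pi\pi\cdots$, which
lies in $\Pi$.

\begin{proposition}\label{prop:loop}
For a loop $\alpha\pi^*\beta$ with orbit $O$, the set
$M=\{m\in\N:\alpha\pi^m\beta\in\L\}$ is a $d(O)$-set which can be computed.
\end{proposition}

\begin{proof}
If $\alpha\pi\in\P$, then $\alpha\pi^m\beta$ is a suffix of $\alpha\pi^{m+1}\beta$.
So $M$ is finite or equal to $\N$, and Lemma~\ref{lem:regular}(ii) computes it. The
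case $\pi\beta\in\P$ is symmetric.

Assume now that $\alpha\pi\notin\P$ and $\pi\beta\notin\P$. The values $m<2K$ can be
tested one by one, so we may replace $\alpha$ by $\alpha\pi^K$ and $\beta$ by
$\pi^K\beta$. After this replacement neither $\alpha$ nor $\beta$ is in $\P$.

Say that a pair $(g,g')$ with $gg'\in\L$ is a \emph{witness for $m$} if there is a
factorization $\pi^m=ss'$ such that $g$ ends with $\alpha s$ and $g'$ begins with
$s'\beta$. For a witness we have $\suf(g)=\suf(\alpha)s$ and
$\pre(g')=s'\pre(\beta)$. It is therefore deep, with orbit $O$ and span
\begin{equation}\label{eq:span}
 mp+|\suf(\alpha)|+|\pre(\beta)| .
\end{equation}
Let $B$ be the maximum of $F(|\alpha\beta|+1)$ and of the lengths of the axioms. We
claim that $m\in M$ if and only if $m$ has a witness $(\varphi^n(e),\varphi^n(e'))$
with $ee'\in\L$ and $|ee'|\leq B$.

One direction is clear. For the other, fix an occurrence of $\alpha\pi^m\beta$ in
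$\varphi^N(w)$, with $w\in W$. For $0\leq n\leq N$, the word $\varphi^N(w)$ is
divided into the $\varphi^n$-images of the letters of $\varphi^{N-n}(w)$. Take the
largest $n$ for which a boundary of this division lies in the chosen occurrence of
$\pi^m$, ends included. If $n=N$, this boundary splits $w$ into the required
$ee'$. If $n<N$, the occurrence of $\pi^m$ lies inside the $\varphi^{n+1}$-image of
one letter. The occurrence of $\alpha\pi^m\beta$ is then covered by
$\varphi^{n+1}(f)$ for a factor $f$ with $|f|\leq|\alpha\beta|+1$, and the boundary
splits $\varphi(f)$ into the required $ee'$. This proves the claim.

Fix one of the finitely many pairs $(e,e')$. A pair with product in $\L$ is a
witness for some $m$ exactly when it lies in
\[
 \A^*\alpha\pi^*\pi'\times\pi''\pi^*\beta\A^*
\]
for some factorization $\pi=\pi'\pi''$. By Lemma~\ref{lem:regular}(i), the set $J$
of those $n$ for which $(\varphi^n(e),\varphi^n(e'))$ is a witness is ultimately
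periodic and can be computed. If $J$ is not empty, apply Lemma~\ref{lem:span} to
the deep pair obtained for $n=\min J$. The spans for $n\in J$ form a computable
$d(O)$-set. By \eqref{eq:span}, so do the corresponding values of $m$. The set $M$
is the union of these finitely many sets.
\end{proof}

A collision $(u,v)$ is \emph{minimal} if there are no nonempty proper prefixes $u'$
of $u$ and $v'$ of $v$ with $\varphi(u')=\varphi(v')$. In that case the two parsings
of $\varphi(u)$ disagree at every position. Indeed, a common label $(a,k)$ would
produce common cuts at both ends of $\varphi(a)$, and minimality would force
$u=v=a$. In particular, $u$ and $v$ end with different letters.

Cutting at all common cuts writes any collision as a product of \emph{blocks}. Each
block is a pair $(a,a)$ with $a\in\A$ or a minimal collision, and at least one is a
minimal collision. Any product of consecutive blocks which includes a minimal
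collision is itself a collision.

\begin{proposition}\label{prop:minimal}
There is an algorithm which either correctly reports that $S$ has infinitely many
collisions, or outputs a finite set of collisions containing all minimal ones.
\end{proposition}

\begin{proof}
Put $R=R(p)$ and let $(u,v)$ be a minimal collision. By Lemma~\ref{lem:local},
deleting $R$ letters at each end of $\varphi(u)$ leaves a word without breaks.
Suppose that $|u|>2(R+C)+p$. Deleting $R$ letters at each end of $u$ then leaves a
word whose image is in $\P$. By Lemma~\ref{lem:C}, deleting $C$ more letters at
each end leaves a word of $\P$. So $u$ lies in a loop $\alpha\pi^*\beta$ with
$|\alpha|,|\beta|<R+C+p$, and the same reasoning applies to $v$.

Since $|u|\leq F|v|$ and $|v|\leq F|u|$, the collisions in which one of the two
words has length at most $2(R+C)+p$ can be listed. It remains to treat finitely
many pairs of loops $\Lambda=\alpha\pi^*\beta$ and $\Lambda'=\alpha'\pi'^*\beta'$.
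For each pair we decide whether $\Lambda\times\Lambda'$ contains infinitely many
collisions, and list them if it does not.

Distinct words of a loop have images of distinct lengths. So the pairs
$(u,v)\in\Lambda\times\Lambda'$ with $u\neq v$ and $\varphi(u)=\varphi(v)$
correspond bijectively to the lengths of the words of the regular language
\[
 Z=\bigl(\varphi(\Lambda)\cap\varphi(\Lambda')\bigr)\setminus
 \varphi(\Lambda\cap\Lambda').
\]
If $Z$ is finite, we test these pairs one by one.

Suppose that $Z$ is infinite, and let $O$ and $O'$ be the orbits of the two loops.
A long word of $Z$ contains a factor of length $p$ common to $\varphi O$ and
$\varphi O'$. Thus $\varphi O=\varphi O'$, and $O=O'$ by Lemma~\ref{lem:preimage}.
Let $M$ and $M'$ be the sets attached to the two loops by
Proposition~\ref{prop:loop}. The collisions in $\Lambda\times\Lambda'$ correspond
bijectively to the elements of
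\[
 \{|z|:z\in Z\}\ \cap\ \bigl(|\varphi(\alpha\beta)|+|\varphi(\pi)|\,M\bigr)
 \ \cap\ \bigl(|\varphi(\alpha'\beta')|+|\varphi(\pi')|\,M'\bigr).
\]
All three sets are $d(O)$-sets, so Lemma~\ref{lem:dsets} computes their
intersection.
\end{proof}

Proposition~\ref{prop:minimal} already decides injectivity.

\section{Properties of infinite left special words}\label{sec:forks}

Finitely many minimal collisions may produce infinitely many collisions.

\begin{example}\label{ex:fork}
Let $\varphi(a)=ab$, $\varphi(d)=dc$ and $\varphi(b)=\varphi(c)=ad$, with the axiom
$a$. The only minimal collisions are $(b,c)$ and $(c,b)$. The words $ab\cdot a$ and
$dc\cdot a$ occur in $\varphi^4(a)$, and
\[
 \varphi(ab)=ab\cdot ad,\qquad\varphi(dc)=dc\cdot ad .
\]
Put $w_0=a$ and $w_{n+1}=ad\,\varphi(w_n)$. Then $abw_n$ and $dcw_n$ are in $\L$, so
$(bw_n,cw_n)$ is a collision for every $n$.
\end{example}

We show that this mechanism accounts for every infinite common extension which is
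not ultimately periodic. The idea of following a pair of distinct left contexts
under $\varphi$ goes back to Klouda's method for bispecial factors \cite{Klouda}.
That method assumes circularity and the absence of long factors made of bounded
letters. Neither assumption is available here.

\begin{definition}
A \emph{fork} is a pair $(u,v)$ of nonempty words with different last letters. A
\emph{branch} of it is a word $\bz$ such that $u\bz\in X^+$ and $v\bz\in X^+$. For
two forks we write $(u',v')\to_k(u,v)$ if there is a word $t$ such that $ut$ is a
suffix of $\varphi^k(u')$ and $vt$ is a suffix of $\varphi^k(v')$.

A \emph{certificate} for $(u,v)$ consists of a fork $(u',v')$, integers $k\geq0$
and $\ell\geq1$, and a word $w$ containing a growing letter, such that
\[
 u'w\in\L,\qquad v'w\in\L,\qquad (u',v')\to_\ell(u',v'),\qquad(u',v')\to_k(u,v).
\]
\end{definition}

Whether given data form a certificate is decidable.

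\begin{proposition}\label{prop:fork}
Let $(u,v)$ be a fork.
\begin{enumerate}[\rm (i)]
\item If it has a certificate, then there are infinitely many words $z$ with
$uz,vz\in\L$.
\item If it has a branch which is not ultimately periodic, then it has a
certificate.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $(u',v')\to_k(u,v)$ with the word $t$, and if $u'w,v'w\in\L$, then
$ut\varphi^k(w)$ and $vt\varphi^k(w)$ are in $\L$. Use the relation $\to_\ell$ of
the certificate $n$ times and then the relation $\to_k$. This gives a suitable word
$z$ ending with $\varphi^{k+n\ell}(w)$, whose length tends to infinity with $n$.

\medskip
(ii) Let $\bz_0$ be the branch, and put $(u_0,v_0)=(u,v)$ and $H=D+F$. We construct
forks $(u_j,v_j)$ with branches $\bz_j$ which are not ultimately periodic. We write
$\bx_j=u_j\bz_j$ and $\bx'_j=v_j\bz_j$.

Choose $\bx_{j+1},\bx'_{j+1}\in X^+$ with
\[
 \varphi(\bx_{j+1})=r_j\bx_j,\qquad\varphi(\bx'_{j+1})=r'_j\bx'_j ,
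\]
where $r_j$ and $r'_j$ are proper prefixes of the images of the first letters. They
give two parsings of $\bz_j$, which agree from position $D$ on by
Lemma~\ref{lem:onesided}. So $\bx_{j+1}$ and $\bx'_{j+1}$ have a common suffix whose
image starts, in both parsings, at the same position of $\bz_j$, smaller than $H$.
Extend this suffix to the left as long as the letters coincide, and call the result
$\bz_{j+1}$. Its image cannot reach beyond the start of $\bz_j$, because $u_j$ and
$v_j$ end with different letters. We obtain a fork $(u_{j+1},v_{j+1})$ and a word
$t_j$ with
\begin{equation}\label{eq:step}
 \varphi(u_{j+1})=r_ju_jt_j,\qquad\varphi(v_{j+1})=r'_jv_jt_j,\qquad
 \bz_j=t_j\varphi(\bz_{j+1}),\qquad|t_j|<H .
\end{equation}
In particular, $(u_n,v_n)\to_{n-j}(u_j,v_j)$ for $n\geq j$. By
Lemma~\ref{lem:bounded}, each $\bz_j$ has a prefix containing a growing letter. It
therefore suffices to prove that \emph{some fork occurs twice in the sequence
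$(u_j,v_j)$}.

Each letter of $\bx_j$ lies in the image of one letter of $\bx_n$ for $n\geq j$,
which we call its \emph{ancestor}. Put
$\tau_n=t_0\varphi(t_1)\cdots\varphi^{n-1}(t_{n-1})$. By \eqref{eq:step}, the word
$\varphi^n(u_n)$ consists of a proper prefix of the image of its first letter,
followed by $u\tau_n$. Hence
\begin{equation}\label{eq:first}
 |\varphi^n(h)|\leq|u\tau_n|\quad\text{for every letter $h$ occurring in $u_n$ after
 its first position.}
\end{equation}
The same holds for $v_n$ and $v$.

If $t_j=\varepsilon$ for all large $j$, then $|u_j|$ and $|v_j|$ are eventually
nonincreasing, and we are done. So assume that infinitely many $t_j$ are nonempty.
Then
\begin{equation}\label{eq:z}
 \bz_j=t_j\,\varphi(t_{j+1})\,\varphi^2(t_{j+2})\cdots .
\end{equation}
Let $\omega(n)=n^\kappa\theta^n$ be the largest order of a letter which occurs in
infinitely many $t_j$.

\medskip
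\noindent\emph{Case 1: $\theta>1$.} Call an index $j$ \emph{heavy} if $t_j$ contains
a letter of order $\omega$. Since $\sum_{j<n}\omega(j)=O(\omega(n))$, there is a
constant $c$ such that
\[
 |\tau_n|\leq c\sum_{\substack{j<n\\ j\text{ heavy}}}\omega(j)+o(\omega(n)).
\]
If none of $n-G,\ldots,n-1$ is heavy, the sum is at most
$\omega(n)\theta^{-G}/(\theta-1)$. By \eqref{eq:first} we can therefore fix $G\geq1$
with the following property. Whenever $n$ is large and none of $n-G,\ldots,n-1$ is
heavy, a letter of order at least $\omega$ can occur in $u_n$ or in $v_n$ only at
the first position.

Suppose first that infinitely many heavy indices $j$ are followed by $G$ indices
which are not heavy. Take such a $j$, large, and put $n=j+G+1$. A letter of order
$\omega$ in $t_j$ has its ancestor in $u_n$, and this ancestor has order at least
$\omega$. So it is the first letter of $u_n$. As $u_j$ precedes $t_j$ in $\bx_j$,
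the whole of $u_j$ descends from this letter, and $|u_j|\leq F^{G+1}$. In the same
way $|v_j|\leq F^{G+1}$. This happens for infinitely many $j$, so a fork is
repeated.

Otherwise there is $j_1$ such that, from $j_1$ on, any $G$ consecutive indices
include a heavy one. Put $b=|u_{j_1}|+(G+2)H$. For $n\geq j_1$, any $b$ consecutive
letters of the word $u_{j_1}t_{j_1}t_{j_1+1}\cdots t_{n-1}$ include a growing one.
By \eqref{eq:step} and induction, taking ancestors defines a nondecreasing map from
the positions of this word onto the positions of $u_n$. An ancestor of a growing
letter is growing. So any $b$ consecutive letters of $u_n$ include a growing one as
well. Choose $k$ with $|\varphi^k(g)|\geq2b$ for all growing letters $g$. Then
\[
 2|u_{n+k}|-2b\ \leq\ |\varphi^k(u_{n+k})|\ \leq\ F^k+|u_n|+kHF^k .
\]
It follows that $|u_n|$ is bounded. So is $|v_n|$, and again a fork is repeated.

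\medskip
\noindent\emph{Case 2: $\theta=1$.} Now $|\tau_n|$ is bounded by a polynomial in $n$.
By \eqref{eq:z}, all letters of $\bz_j$ have polynomial order when $j$ is large. We
show that the sequence $(\bx_j)$ takes finitely many values.

For a position $i$ of $\bx_0$, let $e_j$ be its ancestor in $\bx_j$. Let $s_j$ be the
part of $\varphi(e_{j+1})$ which follows this occurrence of $e_j$. We claim that,
for some $i$, infinitely many $s_j$ are nonempty.

If not, the relation of having a common ancestor divides the positions of $\bx_0$
into finite intervals. Take $i$ outside the first interval. Then $\varphi^j(e_j)$
lies within the interval of $i$ for every $j$. A letter which equals $e_j$ for
infinitely many $j$ is thus bounded, and so is the letter at position $i$. By
Lemma~\ref{lem:bounded}, $\bx_0$ would be ultimately periodic. This proves the
claim.

For a position $i$ given by the claim we have
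\begin{equation}\label{eq:x}
 \bx_j=f_j\,e_j\,s_j\,\varphi(s_{j+1})\,\varphi^2(s_{j+2})\cdots
 \qquad\text{with }|f_j|\leq i .
\end{equation}
Consider the graph on $\A$ with an edge from $a$ to each letter of $\varphi(a)$. For
large $j$, all $e_j$ lie in one strongly connected component $\Gamma$. Suppose that,
for such a $j$, the word $s_j$ contains a letter $h\in\Gamma$. Then
$\varphi(e_{j+1})$ contains two occurrences of letters of $\Gamma$, so the letters
of $\Gamma$ grow exponentially. For large $j$, this occurrence of $h$ cannot lie in
$\bz_j$. It then lies in $u_j$, after the first position, which contradicts
\eqref{eq:first} for large $j$.

So, for large $j$, the letter $e_j$ is the last letter of $\varphi(e_{j+1})$ lying
in $\Gamma$, and $s_j$ is what follows its last occurrence. Thus $(e_j,s_j)$ is a
fixed function of $e_{j+1}$. An infinite backward orbit of a self-map of a finite
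set is periodic. Hence $(e_j,s_j)$ is ultimately periodic, and by \eqref{eq:x} the
sequence $(\bx_j)$ takes finitely many values. The same is true of $(\bx'_j)$.

Finally, the pair $(\bx_j,\bx'_j)$ determines $(u_j,v_j)$. The difference
$|u_j|-|v_j|$ is determined, because two different alignments of the tails would
make $\bx_j$ ultimately periodic. Once the words are aligned, $u_j$ and $v_j$ end at
the last place where they differ. So a fork is repeated in this case too.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proposition}\label{prop:infinite}
Let $S$ be nonerasing, with finitely many minimal collisions. Then $S$ has
infinitely many collisions if and only if $S$ or its mirror satisfies one of the
following conditions.
\begin{enumerate}[\rm (a)]
\item There are a collision $(u,v)$ and nonempty words $s,t$ with
$\varphi(s)=\varphi(t)$, $us^*\subseteq\L$ and $vt^*\subseteq\L$.
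\item There is a collision which is a fork and has a certificate.
\end{enumerate}
\end{proposition}

\begin{proof}
In a collision $(u,v)$, neither word is a prefix of the other. So under (a) all the
pairs $(us^n,vt^n)$ are collisions. Under (b), Proposition~\ref{prop:fork}(i) gives
infinitely many collisions $(uz,vz)$.

Conversely, suppose that there are infinitely many collisions. There are finitely
many different blocks, so there are collisions with arbitrarily many blocks. In each
of them choose a block which is a minimal collision, and keep it together with the
longer of the two sides. Passing to the mirror if necessary, we obtain collisions
with arbitrarily many blocks whose first block is a minimal collision. By
K\H{o}nig's lemma there is an infinite product of blocks $(\bx,\bx')$, starting with
a minimal collision, such that $\bx,\bx'\in X^+$. Put
$\by=\varphi(\bx)=\varphi(\bx')$.

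If $\by$ is ultimately periodic, then all factors of some suffix of $\by$ are in
$\P$. By Lemma~\ref{lem:C}, the words $\bx$ and $\bx'$ contain finitely many
occurrences of breaks, so they ultimately have period $p$. Choose two block
boundaries beyond both preperiods such that the number of letters between them is a
multiple of $p$, both in $\bx$ and in $\bx'$. This gives (a).

If $\by$ is not ultimately periodic, Lemma~\ref{lem:onesided} shows that only
finitely many of the blocks are minimal collisions. Let $(u,v)$ be the product of all
blocks up to and including the last of these. It is a collision and a fork. We have
$\bx=u\bz$ and $\bx'=v\bz$, where $\bz$ is not ultimately periodic.
Proposition~\ref{prop:fork}(ii) gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\varphi$ is nonerasing, and run the algorithm of
Proposition~\ref{prop:minimal}. If it reports infinitely many collisions, we stop.
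Otherwise we know a bound $\mu$ on the length of the image of a block. We then run
two searches in parallel.

The first looks for $N\in\N$ such that no collision $(u,v)$ satisfies
$N<|\varphi(u)|\leq N+\mu$. A collision with at least two blocks remains a collision
after deleting a suitable one of its two extreme blocks, and this shortens its image
by at most $\mu$. So, if such an $N$ is found, every collision satisfies
$|\varphi(u)|\leq N$, and we can list them all. This search succeeds exactly when the
set of collisions is finite.

The second looks for data satisfying (a) or (b) of Proposition~\ref{prop:infinite},
for $S$ or for its mirror. Given data can be checked by Lemma~\ref{lem:regular},
since $us^*\subseteq\L$ holds if and only if $\L\cap us^*$ is infinite. This search
succeeds exactly when the set of collisions is infinite. Hence exactly one of the two
searches terminates.

Now let $\varphi$ be arbitrary and let $E=\{a\in\A:\varphi(a)=\varepsilon\}$. We
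decide whether $\L\cap\A^*E\A^*$ is infinite. If it is, then infinitely many words of
$\L$ begin or end with a letter of $E$. Each of them collides with the word obtained
by deleting that letter, and we stop.

If it is finite, we list it. Let $W_\infty$ be the set of axioms having infinitely
many distinct iterates. By Lemma~\ref{lem:regular} we can compute $W_\infty$, and
also an $N$ such that $\varphi^n(w)$ has no letter of $E$ for $w\in W_\infty$ and
$n\geq N$. If $W_\infty$ is empty, then $\L$ is finite and there is nothing more to
prove. Otherwise let $S'$ be the system with axioms $\varphi^N(W_\infty)$, on the
alphabet of the letters occurring in its language. It is nonerasing, and
$\L\setminus\L(S')$ is finite and can be listed.

A word $u$ of $\L\setminus\L(S')$ can collide only with a word of
$\L\cap\A^*E\A^*$ or with a word of length at most $|\varphi(u)|$. So the collisions
of $S$ are those of $S'$ together with a finite set which can be listed. The
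nonerasing case applies to $S'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:circular}]
Let $S$ be nonerasing. By Lemma~\ref{lem:preimage}, every parsing of a word of $\Pi$
comes from a word of $\Pi$. There are thus finitely many such parsings, they are
periodic, and they can be computed.

We claim that $S$ is strongly circular if and only if every word of $\Pi$ has a
single parsing. Two different parsings of a bi-infinite word restrict to parsings of
its factors which disagree arbitrarily far from the ends. Conversely, if $S$ is not
strongly circular, compactness gives a word of $X$ with two parsings. It lies in
$\Pi$ by Theorem~\ref{thm:rec}.

Next, $S$ is weakly circular if and only if every word of $\Pi$ has a cut common to
all its parsings. If some word of $\Pi$ has no such cut, then none of its factors has
one. Conversely, suppose that arbitrarily long words of $\L$ have no common cut.
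Center them and pass to a limit $\by\in X$. For each boundary between two letters of
$\by$, compactness gives a parsing of $\by$ which does not cut there. So $\by$ has no
common cut. Since every parsing has cuts, $\by$ has at least two parsings, and it
lies in $\Pi$.

Both criteria can be checked. Finally, for an arbitrary system, we first test
injectivity by Theorem~\ref{thm:main}. An injective system erases no letter of its
language. We restrict the alphabet to these letters and test weak circularity.
\end{proof}

\section{Comments and open questions}\label{sec:comments}

\begin{itemize}
\item For $k\geq1$, the language $\L$ is also generated by $\varphi^k$ from the
axioms $W\cup\varphi(W)\cup\cdots\cup\varphi^{k-1}(W)$. Theorem~\ref{thm:main}
therefore decides whether a given power of $\varphi$ is injective, or eventually
injective, on $\L$.

\item The constants $C$ and $R(r)$ and the certificates are found by search, and we
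obtain no bound on the running time. What is the complexity of the two problems? How
long can the shortest collision be, in terms of the size of the system?

\item One may ask whether a second morphism $\psi$, unrelated to $\varphi$, is
injective on $\L$. Our proof does not cover this question.
Theorem~\ref{thm:rec} need not hold for $\psi$. Moreover, $\psi$ may identify two
periodic orbits $O$ and $O'$ with $d(O)\neq d(O')$, in which case the equation of
Lemma~\ref{lem:dsets} has two different bases.
\end{itemize}

\end{document}
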